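\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\bar{\mathbf{s}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\title{\textsc{On the exact Hausdorff measure of multi-type\\ self-similar fragmentation trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

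\begin{document}
\maketitle

\begin{abstract}
A multi-type self-similar fragmentation with index $\alpha<0$ has a compact $\R$-tree as its genealogy. Under a Malthusian hypothesis, this tree carries a natural measure, and Stephenson \cite{S17} showed that its leaves have Hausdorff dimension $d=p^*/|\alpha|$. Under the same hypothesis, we estimate the power and exponential moments of the measure of a ball centred at the root.

We then use these estimates to pass from the dimension to Hausdorff measures. On the leaves, the measure with gauge $r^d\log\log(1/r)$ is always a finite deterministic multiple of the natural measure. We characterise the positivity of the constant, by an explicit condition on the dislocation measures in all but one borderline case. We also find, in every case, the exponent $\gamma$ at which the measure with gauge $r^d(\log(1/r))^{\gamma}$ jumps from zero to infinity.
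\end{abstract}

\section*{Introduction}

A \emph{multi-type self-similar fragmentation} is a system of independent particles, each having a mass $x\in(0,1]$ and a type $i\in\{1,\ldots,K\}$. Such a particle is replaced by fragments with masses $(xs_n)_{n\in\N}$ and types $(i_n)_{n\in\N}$ at rate $x^{\alpha}\nu_i(\dd\bs)$, where $\bs=(s_n,i_n)_{n\in\N}$, and it may also lose mass continuously by erosion. When $\alpha<0$, the genealogy of the system is a compact $\R$-tree $\T$. The main result of Stephenson \cite[Theorem 4.1]{S17} is that, under a Malthusian hypothesis and on survival, the set $\LL$ of its leaves has Hausdorff dimension
\[d=\frac{p^*}{|\alpha|},\]
where $p^*$ is the Malthusian exponent. This paper is about the Hausdorff \emph{measures} of $\LL$.

\medskip

The dimension formula was first obtained with one type, by Haas and Miermont \cite{HM} for conservative fragmentations and by Stephenson \cite{S13} for dissipative ones. It has also been proved for trees in which masses may grow: see Rembart and Winkel \cite{RW}, Bertoin, Curien and Riera \cite{BCR}, and Curien, Hu and Qian \cite{CHQ} for the critical case. As far as we know, gauge functions have only been studied for those fragmentation trees which are also L\'evy trees. Duquesne and Le Gall \cite{DLG} proved that the mass measure of the Brownian tree is a multiple of the Hausdorff measure with gauge $r^2\log\log(1/r)$, and found the logarithmic correction for the other stable trees. Duquesne \cite{Du} showed that the latter have no regularly varying exact gauge. Related results exist for random recursive constructions, by Graf, Mauldin and Williams \cite{GMW} and, with several types, Hattori \cite{Hat}, and for boundaries of Galton--Watson trees, see Watanabe \cite{Wat}.

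\medskip

We keep the hypothesis of \cite{S17}, so that erosion, loss of mass, infinite dislocation measures and infinitely many fragments are all allowed. Theorem \ref{main} states that the Hausdorff measure on $\LL$ with gauge
\[h(r)=r^d\log\log(1/r)\]
is equal to $\kappa\mu$, where $\mu$ is the measure built from the additive martingale and $\kappa$ is a finite constant. In particular, the $d$-dimensional measure of $\LL$ is always zero. The theorem also says when $\kappa>0$, in which case $h$ is an exact gauge and $\mu$ is determined by the metric of $\T$. For instance, if dislocations produce a bounded number of fragments, then
\[\kappa>0\quad\Longleftrightarrow\quad \nu_i(s_2>\veps)=O\big(\veps^{-|\alpha|}\log(1/\veps)\big)\ \text{ for every type }i.\]
This covers the Brownian tree, as well as the limits of Ford's alpha model and of Aldous' beta-splitting model constructed in \cite{HMPW}.

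Theorem \ref{logthm} measures the correction when $h$ is too small. It gives an explicit $\gamma^*\in[0,\infty)$ such that the gauge $r^d(\log(1/r))^\gamma$ assigns measure zero to $\LL$ if $\gamma<\gamma^*$, and infinite measure on survival if $\gamma>\gamma^*$. With a bounded number of fragments,
\[\gamma^*=\frac{(\beta-|\alpha|)^+}{p^*-\beta},\]
where $\beta$ is the infimum of the $q>0$ for which $\sum_{n\geq2}s_n^q$ is integrable for every $\nu_i$. There is thus a phase transition at $\beta=|\alpha|$, which the dimension does not detect. Theorem \ref{logthm} contains the dimension formula, and to our knowledge both theorems are new even for conservative fragmentations with one type. Finally, Corollary \ref{nonmalt} gives the dimension when the Malthusian hypothesis fails.

We do not compute $\kappa$ when it is positive, and we do not treat $\gamma=\gamma^*$ when $\gamma^*>0$. If $\beta=|\alpha|$ and the number of fragments is unbounded, our criterion for $\kappa>0$ is in terms of the law of $\mu$. Example \ref{exborder} shows that the explicit condition is then no longer sufficient.

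\medskip

Section 1 sets up the process, the tree and its measure. Section 2 deals with the mass of balls centred at the root, and Section 3 converts this information into coverings and density bounds. The theorems are stated and proved in Section 4.

\medskip

\textit{A remark on the methods:} bounding upper densities to get a lower bound is the method of Rogers and Taylor \cite{RT}. Covering most of a random set by unusually heavy balls, and the remainder crudely, is also classical, see \cite{Tay} and \cite{DLG}. The martingale argument of Section \ref{sec:ident} is standard for branching fractals. The mass near the root was studied from an almost sure point of view, for growth-fragmentations, by Ged \cite{Ged}. Our contribution lies in the estimates of Section 2, and in a covering procedure which needs nothing more than a tail bound at the root. These replace the excursion theory used for L\'evy trees.

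\medskip

\textit{Notation:} $[n]=\{1,\ldots,n\}$, and $B(x,r)$ is a closed ball. The letters $c$ and $C$ denote positive finite constants which may change from line to line. They may depend on the law of the process and on exponents which have been fixed.

\section{Multi-type fragmentations and their trees}

\subsection{Background}\label{sec:background}

The facts in this subsection are taken from \cite{Ber08} and \cite[Sections 2 and 3]{S17}. We consider a homogeneous fragmentation with types in $[K]$, erosion coefficients $c_i\geq0$ and dislocation measures $\nu_i$. Each $\nu_i$ is a measure on sequences $\bs=(s_n,i_n)_{n\in\N}$ with $s_1\geq s_2\geq\ldots\geq0$ and $\sum s_n\leq1$, where $i_n=0$ if $s_n=0$, and it integrates
\[A_i(\bs)=1-s_1\ind{i_1=i}.\]
We let $\nu=\sum_i\nu_i$. The process takes its values in typed partitions of $\N$. Under $\pr_i$ it starts from a single block of type $i$, and $(\F_t)$ is its filtration. The \emph{mass} of a block is its asymptotic frequency.

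In the Poissonian construction, a block of mass $x$ and type $j$ is cut, at rate $\nu_j(\dd\bs)$, into blocks of masses $xs_n$ and types $i_n$. Each of its integers joins the $n$-th of these with probability $s_n$, and becomes a singleton with the remaining probability. Each of its integers also becomes a singleton at rate $c_j$, which makes the mass decay exponentially at rate $c_j$. The block containing $1$ is called \emph{tagged}. Minus the logarithm of its mass, together with its type, is a possibly killed nondecreasing Markov additive process (MAP). As in \cite{S17}, we always assume that its chain of types is irreducible and that the untyped partition is not constant.

Let $\NN_t$ be the set of blocks with positive mass at time $t$; blocks at different times are regarded as different. We write $X_u$ and $J_u$ for the mass and type of $u\in\NN_t$. Let
\[\beta=\inf\Big\{q>0:\int\sum_{n\geq2}s_n^q\,\dd\nu<\infty\Big\}\in[0,1].\]
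For $q>\beta$, define a matrix by
\[\big(\mathbf{\Phi}(q-1)\big)_{i,j}=c_iq\ind{i=j}+\int\Big(\ind{i=j}-\sum_ns_n^q\ind{i_n=j}\Big)\dd\nu_i.\]
Its smallest real eigenvalue $\lambda(q)$ is simple and has a positive eigenvector. The function $\lambda$ is continuous and strictly increasing, $\lambda(1)\geq0$, and
\begin{equation}\label{first}
\E_i\Big[\sum_{u\in\NN_t}X_u^q\ind{J_u=j}\Big]=\big(e^{-t\mathbf{\Phi}(q-1)}\big)_{i,j}\leq Ce^{-t\lambda(q)}.
\end{equation}

Fix $\alpha<0$ and let $a=|\alpha|$. The \emph{height} of $u\in\NN_t$ is $H_u=\int_0^tX_{u(s)}^a\dd s$, where $u(s)$ is its ancestor at time $s$. The fragmentation tree is a compact $\R$-tree $\T$ with root $\rho$, height function $ht$ and points $(Q_n)_{n\in\N}$. The integer $n$ becomes a singleton at height $ht(Q_n)$, the integers $n$ and $m$ are separated at height $ht(Q_n\wedge Q_m)$, and the paths from $\rho$ to the $Q_n$ have a dense union. The total height $\zeta$ of $\T$ has some finite exponential moments.

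A block $u\in\NN_t$ determines a point $\rho_u$ of height $H_u$ and a subtree $\T_u$, the closure of the union of the paths from $\rho_u$ to the $Q_n$, $n\in u$. Any path leaving $\T_u$ goes through $\rho_u$. For fixed $t$, these subtrees are a.s.\ disjoint. The \emph{branching property} says that, given $\F_t$, they are independent, and that $\T_u$ is a copy of $\T$ under $\pr_{J_u}$ with distances multiplied by $X_u^a$. It extends to stopping lines (see also \cite[Lemma 3.14]{BerBook}). We say that the process \emph{survives} if $\NN_t\neq\emptyset$ for all $t$.

\subsection{Regular leaves}

Some leaves are reached at a finite time of the homogeneous process, and we first check that they can be ignored. Let
\[\RR=\bigcap_{n\in\N}\bigcup_{u\in\NN_n}\T_u.\]

\begin{lem}\label{rays}
Almost surely, $\sup_{u\in\NN_n}\diam\T_u\to0$, $\RR\subseteq\LL$ and $\dim_{\HH}(\LL\setminus\RR)\leq\beta/a$. Moreover, $\dim_{\HH}\LL\leq q/a$ for every $q>\beta$ such that $\lambda(q)>0$.
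\end{lem}

\begin{proof}
By \eqref{first}, $\E_i[\sum_{u\in\NN_n}(\diam\T_u)^{2/a}]\leq Ce^{-n\lambda(2)}$, which proves the first claim. A point of $\RR$ lies in a nested sequence of subtrees whose roots have strictly increasing heights. Its descendants lie in all of these subtrees, so it is a leaf.

For $n\geq2$, let $\sigma_n$ be the first time at which $n$ is the least element of its block, and let $v_n$ be this block. We discard $n$ if $v_n$ is a singleton. Such blocks appear when the least element of a block is eroded, and at dislocations, where the $k$-th fragment misses the least element of its parent with probability $1-s_k$. For $q>\beta$, the rates $c_j+\int\sum_ks_k^q(1-s_k)\dd\nu_j$ are finite. The branching property and the compensation formula therefore give
\begin{equation}\label{cantelli}
\E_i\Big[\sum_{n:\,\sigma_n\leq t}(\diam\T_{v_n})^{q/a}\Big]\leq C\int_0^te^{-s\lambda(q)}\dd s.
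\end{equation}
Hence the points belonging to infinitely many $\T_{v_n}$ with $\sigma_n\leq t$ form a set of dimension at most $q/a$.

Let $x$ be a leaf which is not one of the $Q_n$. For $l<ht(x)$, the set $\{n:ht(Q_n\wedge x)>l\}$ is a block $u$ with $H_u=l$ and $x\in\T_u$. Its least element tends to infinity as $l\uparrow ht(x)$, since otherwise $x$ would be an ancestor of some $Q_n$. Thus $x$ belongs to infinitely many $\T_{v_n}$. If $x\notin\RR$, the times of the blocks $u$ are bounded, and so are the corresponding $\sigma_n$. This proves the third claim. For the last one, take $t=\infty$ in \eqref{cantelli}.
\end{proof}

\subsection{The Malthusian hypothesis and the natural measure}

Except in Corollary \ref{nonmalt}, we assume from now on the hypothesis of \cite[Theorem 4.1]{S17}:
\begin{equation}\tag{$\mathbf{H}$}\label{H}
\lambda(q)<0\quad\text{for some }q>\beta.
\end{equation}
The Malthusian exponent, which we now simply call $p$, is the zero of $\lambda$. It lies in $(\beta,1]$, and $d=p/a$. Fix a positive vector $\mathbf{b}$ with $\mathbf{\Phi}(p-1)\mathbf{b}=0$, and call $w_u=b_{J_u}X_u^p$ the \emph{weight} of $u$. By \eqref{first}, $M(t)=\sum_{u\in\NN_t}w_u$ is a martingale.

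\begin{lem}\label{W}
There is $q_0\in(1,2]$ such that $M(t)$ converges in $L^{q_0}$. Its limit $W$ is a.s.\ positive on survival.
\end{lem}

\begin{proof}
Take $\eta\in(\beta,p)$. Since $\sum X_u\leq1$, H\"older's inequality gives $\sum X_u^p\leq(\sum X_u^\eta)^{(1-p)/(1-\eta)}$, and so $M(1)\in L^{q_0}$ for some $q_0\in(1,2]$. The inequality of von Bahr and Esseen \cite{BE} states that $\E|\sum\xi_k|^{q_0}\leq2\sum\E|\xi_k|^{q_0}$ for independent centred variables. Applied conditionally on $\F_n$, it yields $\E_i|M(n+1)-M(n)|^{q_0}\leq Ce^{-n\lambda(pq_0)}$, whence the convergence. In particular $\min_j\pr_j[W>0]>0$. On survival, this is a lower bound for every $\pr_i[W>0\mid\F_n]$, and L\'evy's zero--one law concludes.
\end{proof}

Let $W_u$ be the analogue of $W$ for the fragmentation issued from $u$. The numbers $X_u^pW_u$ are additive over descendants. By Kolmogorov's extension theorem they define a measure on nested sequences of blocks, and thus a measure $\mu$ carried by $\RR$, with
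\[\mu(\T_u)=X_u^pW_u,\qquad\E_i[\mu(\T_u)\mid\F_t]=w_u\qquad(u\in\NN_t).\]
Under $\pr_i$, this is $b_i\mu^*$ in the notation of \cite{S17}. The branching property extends to $\mu$, the measure on $\T_u$ being multiplied by $X_u^p$. We fix $R>0$ and $\delta_0>0$ such that
\begin{equation}\label{R}
\pr_j\big[\mu(B(\rho,R))\geq \delta_0\big]\geq \delta_0\quad\text{for all }j\in[K].
\end{equation}

\subsection{Counting the small fragments}

Our conditions on the dislocation measures are all expressed with
\[N_\veps(\bs)=\#\{n\geq2:\veps<s_n\leq2\veps\}.\]
Note that $N_\veps\leq1/\veps$ and $\nu(N_\veps>0)<\infty$. For real $m\geq1$, let
\[\beta(m)=\limsup_{\veps\to0}\frac{\log^+\int N_\veps^m\,\dd\nu}{\log(1/\veps)},\qquad\chi(m)=\max\big(\beta(m),\,a+m(\beta-a)\big).\]
A dyadic decomposition shows that $\beta(1)=\beta$, and then $\beta\leq\beta(m)\leq\beta+m-1$. By H\"older's inequality, $\chi$ is convex. It is continuous at $1$, with $\chi(1)=\beta<p$. We let
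\begin{equation}\label{gamma}
m^*=\sup\{m\geq1:\chi(m)<p\}\in(1,\infty],\qquad\gamma^*=\frac{1}{m^*-1}\in[0,\infty).
\end{equation}
By convexity, $\chi(m)<p$ for $m<m^*$ and $\chi(m)>p$ for $m>m^*$.

We will also consider the following condition:
\begin{equation}\tag{$\mathbf{E}$}\label{E}
\text{for some }\theta>0,\qquad\int\big(e^{\theta N_\veps}-1\big)\dd\nu=O\big(\veps^{-a}\log(1/\veps)\big)\quad\text{as }\veps\to0.
\end{equation}
It implies $\beta\leq a$. Finally, we say that \emph{splittings are bounded} if $\nu(s_{N+1}>0)=0$ for some $N\in\N$.

\section{The mass near the root}

For $r>0$, let
\[V(r)=r^{-d}\mu\big(B(\rho,r)\big).\]
We give one tool for upper bounds on $V(r)$ and one for lower bounds, and then apply them to its moments.

\subsection{A drift inequality}

We call \emph{profile} a function $g$ which is equal to $x^p$ on $[0,1]$ and is given on $[1,\infty)$ by either
\[g_\eta(x)=x^{\eta-a}\quad(0<\eta<p)\qquad\text{or}\qquad g_{\log}(x)=1+\log x.\]
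We let $\bar g(x)=1\vee x^{\eta-a}$ in the first case and $\bar g=1$ in the second, so that $1\leq\bar g(x)\leq x^ag(x)$ for $x\geq1$.

Given $q\in(1,2]$, take a positive eigenvector $\mathbf{b}'$ of $\mathbf{\Phi}(pq-1)$ for the eigenvalue $\lambda(pq)>0$. For $j\in[K]$, let $G_j$ be the continuous function which equals $b_jx^p+b'_jx^{pq}$ on $[0,1]$, is affine on $[1,2]$, and equals $g$ on $[2,\infty)$. Then $cg\leq G_j\leq Cg$ and $|G_j-g|\leq C$. We write $G_j'$ for its left derivative, let $G_0=0$, and set
\[\Delta_j(x,\bs)=\sum_{n\geq1}G_{i_n}(xs_n)-G_j(x),\qquad\Sigma_x(\bs)=\sum_{n\geq2}g(xs_n).\]
For $x\leq1$, we have
\begin{equation}\label{small}
|\Delta_j|\leq Cx^p(A_j+\Sigma_1),\qquad\int\Delta_j\,\dd\nu_j-c_jxG_j'(x)=-\lambda(pq)b_j'x^{pq},
\end{equation}
the identity being the sum of the two eigenvector equations. For $x>1$, we have
\begin{equation}\label{large}
\Delta_j\leq C\big(\bar g(x)A_j+\Sigma_x\big),\qquad|xG_j'(x)|\leq C\bar g(x).
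\end{equation}
In both bounds on $\Delta_j$, the term $G_{i_1}(xs_1)-G_j(x)$ is handled by the mean value inequality if $i_1=j$ and $s_1\geq1/2$. Otherwise $A_j\geq1/2$, and this term is $O(x^p)$ for $x\leq1$ and at most $C\bar g(x)$ for $x>1$.

\begin{lem}\label{drift}
Let $F:[0,\infty)\to[0,\infty)$ be nondecreasing and $C^1$, let $\Gamma>0$, and let $\psi$ be a continuous function of constant sign on $[0,\infty)$. Assume that, for all $j\in[K]$, $x>0$, $\varphi\in(0,1]$ and $y\geq\varphi G_j(x)$,
\begin{equation}\label{gen}
\int\big(F(y+\varphi\Delta_j)-F(y)\big)\dd\nu_j-\varphi F'(y)\big(c_jxG_j'(x)+\Gamma x^aG_j(x)\big)\leq\varphi\,\psi(x).
\end{equation}
Then, for all $r>0$, with $z=r^{-1/a}$,
\[\E_i\big[F(e^{-\Gamma}V(r))\big]\leq F(G_i(z))+\E_i\Big[\int_0^\infty\sum_{u\in\NN_t}e^{-\Gamma H_u/r}\psi(zX_u)\,\dd t\Big].\]
\end{lem}

\begin{proof}
Write $x_u=zX_u$ and $\varphi_u=e^{-\Gamma H_u/r}$. Let $Y(t)=\sum_{u\in\NN_t}\varphi_uG_{J_u}(x_u)$, and let $Y_n(t)$ be the same sum restricted to the blocks which meet $[n]$. There are at most $n$ of these, and $Y_n$ has finite variation on bounded intervals. The contribution of a block $u$ of type $j$ to its continuous part is
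\[-\varphi_u\big(c_jx_uG_j'(x_u)+\Gamma x_u^aG_j(x_u)\big)\dd t.\]
A dislocation of $u$ makes $Y_n$ jump by at most $\varphi_u\Delta_j(x_u,\bs)$, because the fragments which miss $[n]$ would have contributed nonnegative terms. The erosion of an element of $[n]$ cannot increase $Y_n$.

The integral in \eqref{gen} converges absolutely, uniformly for $x\leq z$ and bounded $y$. Indeed, the negative part of the integrand is at most $CA_j$, and \eqref{gen} then controls the positive part. By the compensation formula,
\[F(Y_n(t))-F(G_i(z))-\int_0^t\sum_{u\in\NN_s,\;u\cap[n]\neq\emptyset}\varphi_u\psi(x_u)\,\dd s\]
is bounded above by a local martingale started at $0$. Localisation, Fatou's lemma and monotone convergence in $n$ give
\[\E_i[F(Y(t))]\leq F(G_i(z))+\E_i\Big[\int_0^t\sum_{u\in\NN_s}\varphi_u\psi(x_u)\,\dd s\Big].\]
By \eqref{first}, a.s.\ all the $x_u$ are at most $1$ for large $t$, and then
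\[Y(t)\geq e^{-\Gamma}r^{-d}\sum_{u\in\NN_t,\;H_u\leq r}w_u\geq e^{-\Gamma}\E_i[V(r)\mid\F_t].\]
We conclude by letting $t\to\infty$ along the integers and using Fatou's lemma again.
\end{proof}

\subsection{Fragments shed by the tagged block}

Under $\pr_j$, let $\tau$ be the first time at which the tagged block has mass less than $1/2$ or type other than $j$. Type changes and killing occur at a finite rate, and until then the MAP is a subordinator, so
\begin{equation}\label{tau}
\pr_j[\tau\leq t]\leq Ct.
\end{equation}
Up to and including time $\tau$, the dislocations of the tagged block are the atoms of a Poisson point process with intensity $\nu_j$. Let $Z_\veps(t)$ be the sum of $N_\veps$ over the atoms of this process in $[0,t]$, and let
\[Z^*_\veps=Z_\veps(\tau\wedge\veps^a),\qquad r_\veps=(1+2^aR)\veps^a.\]

\begin{lem}\label{shed}
There is $\delta_1>0$ such that, for $\veps<1/4$, we have $Z_\veps^*\leq2/\veps$ and
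\[\pr_j[V(r_\veps)\geq \delta_1y]\geq \delta_1\pr_j[Z_\veps^*\geq y]\quad\text{for all }y\geq0.\]
\end{lem}

\begin{proof}
The blocks counted by $Z_\veps^*$ have masses in $[\veps/2,2\veps]$ and are born at height at most $\veps^a$. Those born before $\tau$ do not contain $1$, so they are all disjoint, which proves the first claim. Condition on the history of the tagged block and its dislocations up to $\tau\wedge\veps^a$. By \eqref{R} and the branching property, each counted block has probability at least $\delta_0$ of contributing at least $\delta_0(\veps/2)^p$ to $\mu(B(\rho,r_\veps))$. The proportion of blocks which do so is therefore at least $\delta_0/2$ with probability at least $\delta_0/2$.
\end{proof}

\subsection{Power moments}

\begin{prop}\label{power}\quad
\begin{itemize}
\item[$(i)$] If $m\geq1$ and $\chi(m)<\omega<p$, then $\E_i[V(r)^m]\leq C\min(r^{1-\omega/a},r^{-d})$ for all $r>0$.
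\item[$(ii)$] If $m>m^*$, there are a type $j$ and a sequence of pairs $(y,r)$ with $y\to\infty$, $r\to0$, $|\log r|=O(\log y)$ and
\[r^{d-1}\pr_j[V(r)\geq y]\geq cy^{-m}.\]
\end{itemize}
\end{prop}

\begin{proof}
With $z=r^{-1/a}$, the bound in $(i)$ reads $\E_i[V(r)^m]\leq Cg_\omega(z)$. For any profile,
\begin{equation}\label{dyadic}
\Sigma_x\leq C\sum_{k\geq1}g(x2^{-k})N_{2^{-k}}.
\end{equation}
If $g=g_\eta$, $\beta(m)<\omega<p$ and $m(\eta-a)<\omega$, Minkowski's inequality thus gives, for $x\geq1$,
\begin{equation}\label{mink}
\int\Sigma_x^m\,\dd\nu\leq C\Big(\sum_{k\geq1}g(x2^{-k})2^{k\omega/m}\Big)^m\leq Cx^\omega.
\end{equation}

Start with $g=g_\omega$, any $q\in(1,2]$, and $F(y)=y$. By \eqref{large} and the case $m=1$ of \eqref{mink},
\begin{equation}\label{lin}
\int\Delta_j^+\,\dd\nu_j+c_j|xG_j'(x)|\leq Cx^ag(x)\qquad(x>1).
\end{equation}
Let $\psi_0(x)=\min(x^{pq},x^\omega)$. By \eqref{small} and \eqref{lin}, condition \eqref{gen} holds with $\psi=-c\psi_0$ for all large $\Gamma$. Lemma \ref{drift} then proves $(i)$ for $m=1$, and also shows that
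\begin{equation}\label{occ}
\E_i\Big[\int_0^\infty\sum_{u\in\NN_t}e^{-\Gamma H_u/r}\psi_0(zX_u)\,\dd t\Big]\leq Cg_\omega(z).
\end{equation}

Now let $m>1$ and $q=m\wedge2$. Choose $\eta\in(\beta,\omega)$ with $a+m(\eta-a)<\omega$. We use $g=g_\eta$ and $F(y)=(D+y)^m-D^m$, with $D$ large. For $x>1$,
\[F(y+\varphi\Delta_j)-F(y)\leq C\varphi F'(y)\Delta_j^++C\varphi(\Delta_j^+)^m.\]
Since \eqref{lin} also holds for $g_\eta$, the first term and the erosion term of \eqref{gen} are absorbed by taking $\Gamma$ large. The second term has integral at most $C\varphi x^\omega$, by \eqref{large} and \eqref{mink}. For $x\leq1$, we use
\[(1+t)^m\leq1+mt+C|t|^q+C|t|^m\qquad(t\geq-1).\]
By \eqref{mink}, $A_j+\Sigma_1$ belongs to $L^1(\nu_j)\cap L^m(\nu_j)$. Hence, by \eqref{small}, the left-hand side of \eqref{gen} is at most
\[\varphi x^{pq}(D+y)^{m-1}\big(-m\lambda(pq)b_j'+CD^{1-q}\big)+C\varphi x^{pm},\]
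and the first term is negative for large $D$. Thus \eqref{gen} holds with $\psi=C\psi_0$. Since $F(y)\geq y^m$, Lemma \ref{drift} and \eqref{occ} give
\[\E_i[V(r)^m]\leq C\big(g_\eta(z)+g_\eta(z)^m+g_\omega(z)\big)\leq Cg_\omega(z).\]

We turn to $(ii)$. By \eqref{tau}, $\E_j[\tau\wedge\veps^a]\geq\veps^a/2$ for small $\veps$. The compensation formula, combined either with the superadditivity of $t\mapsto t^m$ or with Jensen's inequality, gives
\[\E_j[(Z_\veps^*)^m]\geq\max\Big(\frac{\veps^a}{2}\int N_\veps^m\dd\nu_j,\ \Big(\frac{\veps^a}{2}\int N_\veps\,\dd\nu_j\Big)^m\Big).\]
As $\chi(m)>p$, this is at least $\veps^{a-p-c}$ for some $j$, some $c>0$ and a sequence of $\veps$ tending to $0$. The integer $Z_\veps^*$ is at most $2/\veps$, so its range meets $O(\log(1/\veps))$ dyadic intervals. For small $\veps$ in the sequence, there is thus $y\geq1$ with
\[y^m\pr_j[Z_\veps^*\geq y]\geq\veps^{a-p}.\]
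On the other hand, $\pr_j[Z_\veps^*\geq1]\leq C\veps^{a-\eta}$ for $\eta\in(\beta,p)$, so that $y^m\geq c\veps^{\eta-p}$. By Lemma \ref{shed}, the pairs $(\delta_1y,r_\veps)$ have the required properties.
\end{proof}

\subsection{Exponential moments}

We allow the exponential moments to grow polynomially as $r\to0$, and define
\begin{equation}\label{theta}
\theta^*=\sup\Big\{\theta\geq0:\ \max_{i\in[K]}\,\sup_{r>0}\,(r\wedge1)\,\E_i\big[e^{\theta V(r)}\big]<\infty\Big\}.
\end{equation}

\begin{prop}\label{expo}\quad
\begin{itemize}
\item[$(i)$] $\theta^*<\infty$.
\item[$(ii)$] If $\theta^*>0$, then \eqref{E} holds.
\item[$(iii)$] If \eqref{E} holds, and either $\beta\neq a$ or splittings are bounded, then $\theta^*>0$.
\end{itemize}
\end{prop}

\noindent\textit{Proof of $(i)$.} The idea is that a cascade of quick splittings only has an exponential cost in the number of blocks it creates. We first claim that, for some $\delta\in(0,1/2)$,
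\begin{equation}\label{two}
\pr_i[\NN_t\text{ contains two blocks of mass at least }\delta]\geq ct^K\qquad(i\in[K],\ t\leq1).
\end{equation}
Some $\nu_j$ charges $\{s_2>0\}$, since otherwise $\NN_t$ would have at most one element and $\lambda$ would be nonnegative. Take $\delta'>0$ small enough that $\nu_j(s_2>\delta')>0$, and that the tagged block can go from any type to $j$ by at most $K-1$ transitions which have positive rate and each keep a fraction $\delta'$ of the mass. Cut $[0,t]$ into $K$ equal intervals. Ask for these transitions, one per interval, and for a dislocation with $s_2>\delta'$ in the last interval. Each request costs a factor $ct$. Between and after these events, we ask the blocks being followed to keep their type and a fixed small fraction of their mass, which has probability bounded below. This proves \eqref{two}.

Define $\sigma>0$ by $2\delta^\sigma=3/2$. For $z\geq1$, let $l(z)=R\delta^{-a}+1-1/z$ and
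\[f(z)=\min_i\log\E_i\Big[\exp\Big(\theta z^p\mu\big(B(\rho,l(z)z^{-a})\big)\Big)\Big].\]
For $z>1/\delta$, apply \eqref{two} at time $t=\delta z^{-a-1}$. The two blocks have heights at most $t$ and masses $X\in[\delta,1-\delta]$, and $l(z)-l(zX)\geq\delta/z=z^at$. By the branching property,
\[f(z)\geq2\inf_{\delta z\leq z'\leq(1-\delta)z}f(z')-C(1+\log z),\]
where $C$ does not depend on $\theta$. Choose $D$ such that $Dz^\sigma/2\geq C(1+\log z)$ on $[1,\infty)$. By \eqref{R}, $f\geq\theta \delta_0+\log \delta_0$ on $[1,1/\delta]$, so we can choose $\theta$ such that $f(z)\geq Dz^\sigma$ there. By induction on $n$, this bound extends to $z\leq\delta^{-1}(1-\delta)^{-n}$, and so to all $z\geq1$. With $\bar l=\sup l$, it follows that $\E_i[\exp(\theta\bar l^{\,d}V(r))]$ grows faster than any power of $1/r$. Hence $\theta^*\leq\theta\bar l^{\,d}$.\qed

\medskip

\noindent\textit{Proof of $(ii)$.} Fix $j$ and let $t=\veps^a$. By Lemma \ref{shed}, there is $\theta'>0$ such that $\E_j[e^{\theta'Z_\veps^*}]\leq C/t$ for small $\veps$. Take $0<\theta\leq\theta'/3$. H\"older's inequality and \eqref{tau} give, for small $\veps$,
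\[\E_j\big[e^{\theta Z_\veps^*}\ind{\tau\leq t}\big]\leq(C/t)^{1/3}(Ct)^{2/3}\leq\frac12.\]
The process $Z_\veps$ is compound Poisson with bounded jumps, so $\E_j[e^{\theta Z_\veps(t)}]$ is finite. By the strong Markov property at $\tau$, it is at most $\E_j[e^{\theta Z_\veps^*}]+\frac12\E_j[e^{\theta Z_\veps(t)}]$. Therefore
\begin{equation}\label{campbell}
\exp\Big(\veps^a\int(e^{\theta N_\veps}-1)\dd\nu_j\Big)=\E_j\big[e^{\theta Z_\veps(t)}\big]\leq2\,\E_j\big[e^{\theta Z_\veps^*}\big]\leq C\veps^{-a},
\end{equation}
and \eqref{E} follows by taking logarithms.\qed

\medskip

\noindent\textit{Proof of $(iii)$.} We first find $\theta_1>0$ and a profile with $\bar g=1$ such that
\begin{equation}\label{S}
\int\big(e^{\theta_1\Sigma_x}-1\big)\dd\nu\leq Cx^ag(x)\qquad(x\geq1).
\end{equation}
Since \eqref{E} forces $\beta\leq a$, there are two cases.

If $\beta<a$, take $g=g_\eta$ with $\beta<\eta<a\wedge p$. Let $\theta$ be as in \eqref{E} and $\theta'=t\theta/2$, with $t\in(0,1)$ small enough. H\"older's inequality for the measure $N_\veps\,\dd\nu$ gives
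\[\int(e^{\theta'N_\veps}-1)\dd\nu\leq\theta'\Big(\int N_\veps\,\dd\nu\Big)^{1-t}\Big(\int N_\veps e^{\theta N_\veps/2}\dd\nu\Big)^t\leq C\veps^{-\eta}.\]
The sum of the coefficients $g(x2^{-k})$ in \eqref{dyadic} is bounded uniformly in $x$. By convexity, for small $\theta_1$,
\[\int\big(e^{\theta_1\Sigma_x}-1\big)\dd\nu\leq C\sum_{k\geq1}g(x2^{-k})2^{k\eta}\leq Cx^\eta=Cx^ag(x).\]

If $\beta=a$ and $\nu(s_{N+1}>0)=0$, take $g=g_{\log}$ and $\theta_1=a/(2N)$. Then $\Sigma_x\leq Ng(xs_2)$, so $e^{\theta_1\Sigma_x}-1\leq C\min((xs_2)^p,(xs_2)^{a/2})$. By \eqref{E}, $\nu(2^{-k}<s_2\leq2^{1-k})\leq Ck2^{ka}$. Since $a/2<a=\beta<p$, summing over $k$ gives the bound $Cx^a(1+\log x)$. This proves \eqref{S}.

As $A_j$ is bounded by $1$ and integrable, \eqref{S} implies
\begin{equation}\label{S2}
\int\big(e^{\theta_1(A_j+\Sigma_x)}-1\big)\dd\nu_j\leq Cx^ag(x)\qquad(x\geq1).
\end{equation}
We apply Lemma \ref{drift} with $q=2$, $\psi=0$ and $F(y)=e^{\theta y}$, for a new small $\theta\leq a$. By convexity it is enough to check \eqref{gen} for $\varphi=1$, where it reads
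\[\int(e^{\theta\Delta_j}-1)\dd\nu_j\leq\theta\big(c_jxG_j'(x)+\Gamma x^aG_j(x)\big).\]
For $x\leq1$, \eqref{small} and \eqref{S2} give $\int(e^{\theta\Delta_j}-1-\theta\Delta_j)\dd\nu_j\leq C\theta^2x^{2p}$, with $C$ uniform in small $\theta$. This is at most $\theta\lambda(2p)b_j'x^{2p}$ if $\theta$ is small, and the identity in \eqref{small} gives the inequality. For $x>1$, it follows from \eqref{large} and \eqref{S2} if $\theta$ is small and $\Gamma$ is then taken large. We obtain
\[\E_i\big[\exp(\theta e^{-\Gamma}V(r))\big]\leq\exp\big(\theta G_i(r^{-1/a})\big)\leq\frac{C}{r\wedge1},\]
so $\theta^*>0$.\qed

\section{From the root to the whole tree}

For a gauge function $f$, we let $\HH^f(A)=\lim_{\veps\to0}\inf\sum_kf(\diam U_k)$, the infimum being over countable coverings of $A$ by sets of diameter at most $\veps$. Only the values of $f$ near $0$ matter.

\subsection{Covering with heavy balls}

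\begin{prop}\label{cover}
Let $f(r)=r^d\ell(\log(1/r))$, where $\ell(v)=\log v$, or $\ell(v)=v^\gamma$ with $\gamma>0$. Consider a type $j$ and a sequence of triples $(y,r,\pi)$ with $y\to\infty$, $r>0$, $\pi\in(0,1]$ and
\[\pi\leq\frac{yr^d}{r\wedge1}\,\pr_j[V(r)\geq y].\]
Let $\Lambda=\log y+|\log r|+\log(1/\pi)$. Then, under every $\pr_i$, $\HH^f(\LL)$ is bounded by a random variable with expectation at most
\[C\liminf\frac{\ell(\Lambda^5/\pi)}{y},\]
where $C$ does not depend on the sequence.
\end{prop}

The event $\{V(r)\geq y\}$ depends on the whole future, so we start by replacing it with one which is decided in finite time. Let $T=\lceil\Lambda^2\rceil$. Call $u\in\NN_t$ \emph{low} if $H_u\leq r$ and $X_u^a\leq r/y$, and let $S_t$ be the total weight of the low blocks of $\NN_t$.

\begin{lem}\label{finite}
Far enough along the sequence, $\pr_j[S_t\geq yr^d/2]\geq\frac12\pr_j[V(r)\geq y]$ for all $t\geq T$.
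\end{lem}

\begin{proof}
If $V(r)\geq y$ and $S_t<yr^d/2$, then either some $u\in\NN_t$ has $X_u^a>r/y$, or
\[\sum_{u\in\NN_t,\;H_u\leq r}\big(\mu(\T_u)-w_u\big)>yr^d/2.\]
By Markov's inequality, the von Bahr--Esseen inequality, Lemma \ref{W} and \eqref{first}, this has probability at most
\[C\big((y/r)^{dq_0}+(yr^d)^{-q_0}\big)e^{-t\lambda(pq_0)}\leq e^{C\Lambda-c\Lambda^2}.\]
On the other hand $\pr_j[V(r)\geq y]\geq e^{-C\Lambda}$, and $\Lambda\to\infty$.
\end{proof}

\noindent\textit{Proof of Proposition \ref{cover}.} We first describe one \emph{round}, of duration $T+2$. By irreducibility, there is $\delta_2>0$ such that, from any initial type, with probability at least $\delta_2$ the tagged block has type $j$ and mass at least $\delta_2^{1/a}$ throughout $[1,2]$. Inspect it at the times $1+2kr/\delta_2$, $k\geq0$, which lie in $[1,2]$. Their number is between $c/(r\wedge1)$ and $C/(r\wedge1)$.

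The tagged block $v$ at such a time $s$ is \emph{successful} if $J_v=j$, $X_v^a\geq\delta_2$, and the fragmentation issued from $v$, rescaled to unit mass, satisfies $S_{T+2-s}\geq yr^d/2$. The low blocks of this fragmentation then form the \emph{group} of $v$. It is a subset of $\NN_{T+2}$ with weight at least $yr^dX_v^p/2$. Groups are disjoint: members of the group of $v$ have height at most $H_v+r$, while any later successful block has height at least $H_v+2r$. By Lemma \ref{finite}, the expected total weight of the groups under $\pr_i$ is at least $c\pi b_i$. The groups are $\F_{T+2}$-measurable.

\smallskip

Now let $t_k=k(T+2)$ and $n=\lceil\Lambda^2/\pi\rceil$. Declare all the blocks of $\NN_{t_1}$ \emph{active}. For $1\leq k<n$, run a round in the rescaled fragmentation issued from each active block of $\NN_{t_k}$, tagging its least element. The members of the resulting groups are \emph{retired}, and the other descendants at time $t_{k+1}$ of active blocks are active. By the martingale property, the expected total weight of all the retired blocks is at most $b_i$, and the expected active weight at time $t_n$ is at most $b_i(1-c\pi)^{n-1}=o(1/y)$.

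Consider the family $\mathcal U$ made of the following sets:
\begin{itemize}
\item $\T_v\cap B(\rho_v,2rX_v^a)$, for each successful $v$;
\item $\T_u$, for each retired $u$ such that the height of $\T_u$ exceeds $yX_u^a$;
\item $\T_u$, for each active $u\in\NN_{t_n}$.
\end{itemize}
If $u$ is in the group of $v$ and $\T_u$ has height at most $yX_u^a\leq rX_v^a$, then $\T_u$ is contained in the set attached to $v$. Hence $\mathcal U$ covers $\RR$. Each of its sets lies in some $\T_u$ with $u\in\NN_{t_1}$, so its mesh tends to $0$ along the sequence, by Lemma \ref{rays}.

For a set of the first kind, $\diam^d\leq(4r)^dX_v^p$, which is at most $2\cdot4^d/y$ times the weight of the group of $v$. By the branching property, the second kind contributes at most $C\max_k\E_k[\zeta^d\ind{\zeta>y}]=o(1/y)$ to the expected sum of $\diam^d$, and the third kind contributes $o(1/y)$. Far enough along the sequence, we thus have
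\begin{equation}\label{cost1}
\E_i\Big[\sum_{U\in\mathcal U}(\diam U)^d\Big]\leq\frac Cy.
\end{equation}
Fix $\delta>0$ with $p-a\delta>\beta$. Each round has at most $C/(r\wedge1)$ successful blocks, none heavier than the block which starts the round. So, by \eqref{first},
\begin{equation}\label{cost2}
\E_i\Big[\sum_{U\in\mathcal U}(\diam U)^{d-\delta}\Big]\leq e^{C\Lambda}\sum_{k=1}^n\E_i\Big[\sum_{u\in\NN_{t_k}}X_u^{p-a\delta}\Big]\leq e^{C\Lambda^4/\pi}.
\end{equation}
Let $L=\Lambda^5/\pi$. Separating the cases $\log(1/x)\leq L$ and $\log(1/x)>L$ gives, for small $x$,
\[f(x)\leq\ell(L)x^d+Ce^{-\delta L/2}x^{d-\delta}.\]
By \eqref{cost1} and \eqref{cost2}, the sum of the right-hand side over the diameters of the sets of $\mathcal U$ has expectation at most $C\ell(L)/y+o(1)$. The lower limit of these sums bounds $\HH^f(\RR)$, which is equal to $\HH^f(\LL)$ by Lemma \ref{rays}. Fatou's lemma ends the proof.\qed

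\subsection{Balls centred at a typical leaf}

For $y>0$ and $r>0$, let $\phi_y(r)=r^{d-1}\max_j\E_j\big[V(r)\ind{V(r)>y}\big]$.

\begin{prop}\label{density}
For all $r>0$ and $y>0$,
\[\E_i\Big[\mu\big\{x:\ ht(x)>2r,\ \mu(B(x,r))>y(3r)^d\big\}\Big]\leq C\sum_{k\in\mathbb{Z}}\ \sup_{[2^k,2^{k+1}]}\phi_y.\]
\end{prop}

\begin{proof}
Write $B_u=\T_u\cap B(\rho_u,3r)$. Let $x\in\RR$ have height greater than $2r$, and let $(u(t),t\geq0)$ be its ancestral line of blocks. The function $H_{u(t)}$ increases from $0$ to $ht(x)$ at speed $X_{u(t)}^a$. Whenever $r<ht(x)-H_{u(t)}\leq2r$, we have $B(x,r)\subseteq B_{u(t)}$. The measure in the statement is therefore at most
\[\frac1r\int_0^\infty\sum_{u\in\NN_t}X_u^a\,\mu(B_u)\ind{\mu(B_u)>y(3r)^d}\,\dd t.\]
Given $\F_t$, the variable $\mu(B_u)$ is distributed as $(3r)^dV(3rX_u^{-a})$ under $\pr_{J_u}$. The expectation of the last display is thus at most
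\[3\,\E_i\Big[\int_0^\infty\sum_{u\in\NN_t}X_u^p\,\phi_y(3rX_u^{-a})\,\dd t\Big].\]
By \cite[Section 2.4]{S17}, there is a nondecreasing MAP $\xi$, with laws $\pr_i^*$, such that $\E_i[\sum_{u\in\NN_t}w_uF(X_u)]=b_i\E_i^*[F(e^{-\xi_t})]$ for all $F\geq0$. By the strong Markov property, the expected time which $\xi$ spends in any interval of length $(\log2)/a$ is at most
\[C\max_j\int_0^\infty\E_j^*[e^{-\xi_t}]\,\dd t\leq C\int_0^\infty e^{-t\lambda(p+1)}\dd t<\infty.\]
We conclude by splitting according to the dyadic interval which contains $3re^{a\xi_t}$.
\end{proof}

\section{Hausdorff measures of the set of leaves}

For small $r>0$, let
\[h(r)=r^d\log\log(1/r),\qquad h_\gamma(r)=r^d\big(\log(1/r)\big)^\gamma.\]
Recall that $\gamma^*$ and $\theta^*$ were defined in \eqref{gamma} and \eqref{theta}.

\begin{thm}\label{main}
Assume \eqref{H}. There is a constant $\kappa\in[0,\infty)$ such that, for every $i\in[K]$, $\pr_i$-a.s.,
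\[\HH^h(A\cap\LL)=\kappa\,\mu(A)\quad\text{for all Borel sets }A\subseteq\T.\]
Moreover:
\begin{itemize}
\item[$(i)$] $\kappa>0$ if and only if $\theta^*>0$, and in this case \eqref{E} holds.
\item[$(ii)$] If $\beta\neq|\alpha|$, or if splittings are bounded, then $\kappa>0$ if and only if \eqref{E} holds.
\end{itemize}
\end{thm}

\begin{thm}\label{logthm}
Assume \eqref{H}. If $\gamma<\gamma^*$ or $\gamma\leq0$, then $\HH^{h_\gamma}(\LL)=0$ a.s. If $\gamma>\gamma^*$, then $\HH^{h_\gamma}(\LL)=\infty$ a.s.\ on survival.
\end{thm}

The following two examples are proved in Appendix \ref{app}.

\begin{ex}\label{exbounded}
Assume \eqref{H} and that splittings are bounded. Then $\gamma^*=(\beta-a)^+/(p-\beta)$, and $\kappa>0$ if and only if $\nu(s_2>\veps)=O(\veps^{-a}\log(1/\veps))$. In particular, $\kappa>0$ if $\nu$ is finite or if $d\leq1$.
\end{ex}

\begin{ex}\label{exborder}
Take $K=1$, $a\in(0,1)$ and no erosion. Let $\nu_0$ be the measure carried by $\{s_1+s_2=1\}$ under which $s_2$ has density $x^{-a-1}\log(1/x)$ on $(0,1/2)$. Let $\nu$ be the sum of $\nu_0$ and a unit mass at $(2^{-n})_{n\in\N}$. Then \eqref{H} and \eqref{E} hold, but $\kappa=0$.
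\end{ex}

We prove the two theorems together: first the upper bounds, then the lower bounds, and then the identification of the measure.

\subsection{Upper bounds}\label{sec:upper}

By Proposition \ref{expo}, $\theta^*$ is finite. Take $\theta>\theta^*$. We claim that, for some type $j$, there are arbitrarily large $y$ for which one can find $r$ with
\[r\geq e^{-2\theta y}\quad\text{and}\quad\pr_j[V(r)\geq y]\geq e^{-2\theta y}.\]
Otherwise, for some $y_0>0$ and all $j$ and $r$, we would have $\pr_j[V(r)\geq y]\leq e^{-2\theta y}$ whenever $y\geq y_0\vee(2\theta)^{-1}\log(1/r)$. Integrating would give $\E_j[e^{\theta V(r)}]\leq C(r\wedge1)^{-1/2}$, contradicting $\theta>\theta^*$.

For such pairs, Markov's inequality gives $e^{-2\theta y}\leq b_j/(yr^d)$, so $|\log r|=O(y)$. Proposition \ref{cover} applies with $\pi=e^{-2\theta(d+1)y}$ and $\Lambda=O(y)$, and $\log(\Lambda^5/\pi)/y$ tends to $2\theta(d+1)$. Letting $\theta$ decrease to $\theta^*$, we find that
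\begin{equation}\label{upper}
\HH^h(\LL)\text{ is bounded by a variable with expectation at most }C\theta^*<\infty.
\end{equation}
In particular, $\HH^{h_\gamma}(\LL)=0$ for $\gamma\leq0$.

If $0<\gamma<\gamma^*$, choose $m>m^*$ with $\gamma(m-1)<1$. By Proposition \ref{power} $(ii)$, Proposition \ref{cover} applies with $\pi=cy^{1-m}$ and $\Lambda=O(\log y)$. Since $(\Lambda^5/\pi)^\gamma/y\to0$, we get $\HH^{h_\gamma}(\LL)=0$ a.s.

\subsection{Lower bounds}\label{sec:lower}

We use the density lemma of \cite{RT}, in the form of \cite[Lemma 2.1]{DLG}. If $f$ is a doubling gauge and $\limsup_n\mu(B(x,2^{-n}))/f(2^{-n})\leq D$ for all $x$ in a Borel set $A$, then $\HH^f(A)\geq c\mu(A)/D$, where $c$ depends only on $f$.

Let $\gamma>\gamma^*$. Choose $m\in(1,m^*)$ and $\gamma'<\gamma$ with $\gamma'(m-1)>1$, and then $\omega\in(\chi(m),p)$. By Proposition \ref{power} $(i)$,
\begin{equation}\label{phi}
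\phi_y(r)\leq Cy^{1-m}\min\big(r^{(p-\omega)/a},r^{-1}\big).
\end{equation}
The bound in Proposition \ref{density} is thus at most $Cy^{1-m}$. Take $r=2^{-n}$ and $y=n^{\gamma'}$. By the Borel--Cantelli lemma, a.s., $\mu(B(x,2^{-n}))/h_\gamma(2^{-n})\to0$ for $\mu$-almost every $x$. Hence $\HH^{h_\gamma}(\LL)=\infty$ whenever $W>0$. Together with Lemma \ref{W}, this ends the proof of Theorem \ref{logthm}.\qed

\medskip

Assume now that $\theta^*>0$, and take $\theta\in(0,\theta^*)$. Then
\[\phi_y(r)\leq Cr^{d-1}(r\wedge1)^{-1}e^{-\theta y/2}.\]
The bound \eqref{phi} also holds with $m=1$. A geometric mean of the two, with a small enough weight on the exponential one, gives $\phi_y(r)\leq Ce^{-cy}\min(r,1/r)^c$. The bound in Proposition \ref{density} is then at most $Ce^{-cy}$. Taking $r=2^{-n}$ and $y=(2/c)\log n$, the Borel--Cantelli lemma and the density lemma give
\begin{equation}\label{lower}
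\HH^h(\LL)\geq cW\quad\text{a.s.}
\end{equation}

\subsection{Identification of the measure}\label{sec:ident}

By Lemma \ref{rays} and \eqref{upper}, $\HH^h(\LL\setminus\RR)=0$ and $\HH^h(\RR)<\infty$ a.s. The latter is measurable for the completed $\sigma$-field. Indeed, it is the supremum over $(k_n)\in\N^\N$ of the measures of the compact sets $\bigcap_n\bigcup_{u\in\NN_n,\,\min u\leq k_n}\T_u$, which are jointly Borel in the process and the sequence.

Let $v_i=\E_i[\HH^h(\RR)]$, which is finite by \eqref{upper}. Since $h$ is regularly varying with index $d$, multiplying distances by $X^a$ multiplies $\HH^h$ by $X^p$. The sets $\RR\cap\T_u$, $u\in\NN_n$, form a partition of $\RR$, so
\[\E_i[\HH^h(\RR)\mid\F_n]=\sum_{u\in\NN_n}X_u^p\,v_{J_u}.\]
By \eqref{first}, $\mathbf v$ is fixed by the positive matrix $e^{-\mathbf{\Phi}(p-1)}$, whose Perron eigenvalue is $1$. Hence $\mathbf v=\kappa\mathbf b$ for some $\kappa\geq0$. The last display is then equal to $\kappa M(n)$, and letting $n\to\infty$ gives $\HH^h(\RR)=\kappa W$.

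By the branching property, $\HH^h(\RR\cap\T_u)=\kappa\mu(\T_u)$ for all $n\geq0$ and $u\in\NN_n$, a.s. These sets are nested or disjoint, and they generate the Borel $\sigma$-field of $\RR$ because their diameters tend to $0$. The two finite measures therefore agree.

Finally, \eqref{upper} and \eqref{lower} show that $\kappa>0$ if and only if $\theta^*>0$. The rest of Theorem \ref{main} is Proposition \ref{expo}.\qed

\subsection{The dimension without the Malthusian hypothesis}

\begin{cor}\label{nonmalt}
If \eqref{H} fails, then $\dim_{\HH}\LL=\beta/|\alpha|$ a.s.\ on survival. Thus, for every irreducible fragmentation, a.s.\ on survival,
\[\dim_{\HH}\LL=\frac{1}{|\alpha|}\inf\{q>\beta:\lambda(q)\geq0\}.\]
\end{cor}

\begin{proof}
If \eqref{H} fails, then $\lambda>0$ on $(\beta,\infty)$, and Lemma \ref{rays} gives the upper bound. For the lower bound we may assume that $\beta>0$, and we take $q\in(0,\beta)$. We use the truncation of \cite[Section 4.3]{S17}: at each dislocation, keep the $N$ largest fragments if $s_1\leq1-1/N$, and only the largest one otherwise.

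The corresponding matrices $-\mathbf{\Phi}_N(q-1)$ have finite entries, increase with $N$, and are irreducible for large $N$. Since $q<\beta$, one of their entries tends to infinity. Add a fixed multiple of the identity to make them nonnegative. Their spectral radius is then at least the geometric mean of the entries along any cycle, so it tends to infinity. For large $N$, the truncated process therefore satisfies \eqref{H}, with a Malthusian exponent greater than $q$.

Its set of regular leaves is contained in $\RR$. By Theorem \ref{logthm} and Lemma \ref{rays}, $\pr_j[\dim_{\HH}\RR\geq q/a]>0$ for every $j$. As in Lemma \ref{W}, L\'evy's zero--one law shows that this event holds a.s.\ on survival, and we let $q\uparrow\beta$.
\end{proof}

\appendix

\section{Proofs of the examples}\label{app}

\subsection{Proof of Example \ref{exbounded}}

If $\nu(s_{N+1}>0)=0$, then $\ind{\veps<s_2\leq2\veps}\leq N_\veps\leq N\ind{s_2>\veps}$. Summing over dyadic scales shows that \eqref{E} is equivalent to the stated bound on $\nu(s_2>\veps)$. This bound holds when $\beta<a$, hence when $\nu$ is finite or $p\leq a$. As $N_\veps$ is bounded, $\beta(m)=\beta$ for all $m$. So $m^*=\infty$ if $\beta\leq a$, and $m^*=(p-a)/(\beta-a)$ otherwise, which gives $\gamma^*$.\qed

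\subsection{Proof of Example \ref{exborder}}

The process is conservative and $\beta=a<1$, so \eqref{H} holds with $p=1$. We have $N_\veps\leq1$, and $\int N_\veps\,\dd\nu$ is of order $\veps^{-a}\log(1/\veps)$, so \eqref{E} holds.

Assume that $\theta^*>0$. By \eqref{campbell} and Lemma \ref{shed}, we can find $\theta\in(0,2^{-d}\theta^*)$ and $c>0$ such that $\E[e^{\theta V(r)}]\geq r^{-c}$ for all small $r$. With probability at least $r/2$, the tagged block undergoes the dislocation $(2^{-n})_{n\in\N}$ by time $r\wedge\tau$. This creates, at height at most $r$, blocks with masses $X_n\in[2^{-n-1},2^{-n}]$. On this event,
\[2^dV(2r)\geq\sum_nV_n(rX_n^{-a}),\]
where the $V_n$ are independent copies of $V$. At least $c\log(1/r)$ indices satisfy $rX_n^{-a}\leq r^{1/2}$. Therefore
\[\E\big[e^{2^d\theta V(2r)}\big]\geq\frac r2\exp\big(c\log^2(1/r)\big)\]
for small $r$, which contradicts $2^d\theta<\theta^*$. Hence $\theta^*=0$, and so $\kappa=0$.\qed

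\end{document}
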